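# Odd covers of arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The odd cover number $b_2(G)$ is the least number of complete bipartite graphs whose symmetric difference is $G$. Buchanan et al. asked whether $b_2(G)\le(1-\varepsilon)n$ for all large $n$-vertex graphs. We prove that the maximum is exactly $\lfloor n/2\rfloor+1$. We then give a formula for $b_2(G)$ that holds for almost all graphs, and for every graph of full binary rank except $K_{10}$. This extends the recent solution of the Babai–Frankl odd cover problem from even cliques to all graphs of odd determinant. We also show that the largest odd cover number of a graph of binary rank $r$ is $r/(2\log_2(3/2))+O(\log r)$, and that computing $b_2$ is NP-hard.

## 1. Introduction

An *odd cover* of a graph $G$ is a family of bicliques (complete bipartite graphs) on subsets of $V(G)$ that covers every edge an odd number of times and every nonedge an even number of times. Its minimum size is $b_2(G)$. Babai and Frankl [2] asked for $b_2(K_n)$, as a parity analogue of the Graham–Pollak theorem. De Beaudrap [3] posed the problem for general graphs.

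Throughout, $G$ has vertex set $V$, order $n$ and adjacency matrix $A$. We write $r(G)$ for the rank of $A$ over $\mathbb F_2$, which is always even.

### Previous results

Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and Yin [4] proved that
$$r(G)/2\le b_2(G)\le r(G),$$
with equality on the left for bipartite graphs. Exact values are also known for unions of cycles, unions of odd cliques, and two disjoint copies of a full-rank graph [5].

After work in [4, 11], the equality $b_2(K_{2k+1})=k+1$ was proved in [5] and by Leader and Tan [9]. Huang, Yang and Chen recently completed the clique problem.

**Theorem HYC** ([8]). *For $k\ge1$, we have $b_2(K_{2k})=k$ if and only if $k\equiv0,1\pmod4$ and $k\ne5$.*

Much less was known for general graphs.

* In terms of the order, the known bounds, such as $b_2(G)\le n-\alpha(G)$, save only $O(\log n)$ over $n$ in the worst case. The same is true of the bound for random graphs that comes from biclique partitions [1]. Problem 1 of [4] asks whether $b_2(G)\le(1-\varepsilon)n$ for some fixed $\varepsilon>0$ and all large $n$. The question is repeated in [5]. Both papers note that their examples all satisfy $b_2(G)\le n/2+1$, which [4] says "may be too bold of a phenomenon to hold in general".
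* In terms of the rank, the maximum of $b_2(G)$ over graphs of rank $r$ was known to lie between $(\log_32)\,r\approx0.631r$ and $r$ [4].

### New results

**Theorem 1.** *Every $n$-vertex graph satisfies $b_2(G)\le\lfloor n/2\rfloor+1$. This is sharp for every $n\ge3$.*

Put $\delta(G)=0$ if more than half of the subsets of $V$ induce an even number of edges, and $\delta(G)=1$ otherwise. Define
$$\mu(G)=r(G)/2+\delta(G).$$
This number is a lower bound for $b_2(G)$ and is computable in polynomial time (Section 2).

**Theorem 2.** *If $r(G)=n$ and $G\not\cong K_{10}$, then $b_2(G)=\mu(G)$. Equivalently, every graph other than $K_{10}$ whose integer adjacency determinant is odd satisfies*
$$b_2(G)=\begin{cases}n/2&\text{if }\det A\equiv\pm1\pmod8,\\ n/2+1&\text{if }\det A\equiv\pm3\pmod8.\end{cases}$$

**Theorem 3.** *With probability tending to $1$, the random graph $G=G(n,1/2)$ satisfies $b_2(G)=\mu(G)$.*

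Let $T_k$ be the graph on $\mathbb F_2^{2k}$ in which two vectors are adjacent when their symplectic product is $1$.

**Theorem 4.** *Let $\gamma=\log_2(3/2)$ and $k\ge1$. The maximum of $b_2(G)$ over graphs of rank $2k$ is $b_2(T_k)$, and*
$$k/\gamma\le b_2(T_k)\le k/\gamma+2\log_2k+7.$$
*Thus the maximum for rank $r$ is $(0.8547\ldots)\,r+O(\log r)$.*

Finally, unless P = NP, no efficiently computable formula covers all graphs.

**Theorem 5.** *Deciding whether $b_2(G)=r(G)/2$ is NP-complete.*

We use Theorem HYC only for the case of Theorem 2 in which $G$ is a clique. The quadratic-form obstruction behind $b_2\ge\mu$ was used for cliques in [8]. Our main new tool for constructing covers is Lemma 9, which eliminates up to three vertices at the cost of one biclique.

## 2. Quadratic forms

Linear algebra is over $\mathbb F_2$ unless stated otherwise. A quadratic form $q$ has polar form $\langle u,v\rangle=q(u+v)+q(u)+q(v)$. A vector $v$ is *singular* if $q(v)=0$. A subspace is *totally singular* if all its vectors are singular.

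Let $H_k$ be $\mathbb F_2^{2k}$ with coordinates $x_1,y_1,\dots,x_k,y_k$ and the form $q=\sum x_iy_i$. A space isometric to some $H_k$ is *hyperbolic*. We write vectors of $H_{k+1}$ as $(c;\xi,\eta)$, with $c\in H_k$. Put
$$\Omega_k=\{v\in H_k:\ x_i(v)y_i(v)=0\text{ for every }i\}.$$

Record membership in the two sides of the $i$th biclique by $x_i$ and $y_i$, allowing empty sides. An odd cover by $k$ bicliques is then the same as a map
$$m:V\to\Omega_k\quad\text{with}\quad\langle m(u),m(v)\rangle=A_{uv}\quad\text{for all }u,v.$$
We call such a map a *representation* of $G$.

Let $Q_G(z)=\sum_{uv\in E(G)}z_uz_v$. This is a quadratic form on $\mathbb F_2^V$ with polar form $z^TAz'$, and the unit vectors $e_v$ are singular. A quadratic form is determined by its polar form and its values on a basis. Hence the linear extension of a representation satisfies $q\circ m=Q_G$.

We use two classical theorems; see [7, 12].

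**Witt's theorem.** *In a quadratic space with nondegenerate polar form, every injective form-preserving linear map from a subspace into the space extends to an isometry of the space.*

In particular, if $C$ is a totally singular subspace of a hyperbolic space, then $C^\perp/C$ is hyperbolic.

**Dickson's theorem.** *A quadratic form whose polar form has rank $2k$ is, in suitable coordinates, one of*
$$\sum_{i\le k}x_iy_i,\qquad\sum_{i\le k}x_iy_i+(x_k+y_k)^2,\qquad\sum_{i\le k}x_iy_i+x_{k+1}^2.$$

These forms vanish on more than half, less than half, and exactly half of the space, respectively. The normal form can be found by Gaussian elimination, so $\mu(G)$ is computable in polynomial time.

**Lemma 6.** *We have $b_2(G)\ge\mu(G)$. Moreover, there is a linear map $m:\mathbb F_2^V\to H_{\mu(G)}$ with $q\circ m=Q_G$.*

*Proof.* The linear extension of a representation in $\Omega_k$ has rank at least $r(G)$, so $2k\ge r(G)$. If equality holds, the extension is onto. Then $Q_G$ has the same proportion of zeros as $q$, so $\delta(G)=0$. This proves the inequality. By Dickson's theorem, $Q_G$ is a sum of $\mu(G)$ products of two linear forms, and these forms define $m$. ∎

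The next fact is the classical relation between the determinant and the Arf invariant (compare [10]). It shows that the two statements in Theorem 2 are equivalent.

**Lemma 7.** *If $\det A$ is odd, then $\delta(G)=0$ if and only if $\det A\equiv\pm1\pmod8$.*

*Proof.* Work over the rationals with odd denominator. A symmetric matrix with even diagonal and odd determinant has an odd off-diagonal entry. The corresponding principal $2\times2$ block is invertible, so it can be split off by a congruence of determinant $\pm1$. The diagonal remains even.

Repeating this turns $A$ into a direct sum of blocks $\left(\begin{smallmatrix}2a&u\\u&2b\end{smallmatrix}\right)$ with $u$ odd. Such a block has determinant $-1\pmod8$ if $ab$ is even, and $3\pmod8$ if $ab$ is odd. It contributes the form $ax^2+xy+by^2$ to $Q_G=\frac12z^TAz\bmod2$. It therefore contributes the factor $2(-1)^{ab}$ to $\sum_z(-1)^{Q_G(z)}$. So both conditions say that the number of blocks with $ab$ odd is even. ∎

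## 3. Proof of Theorem 1

We add two vertices at a time, using a biclique that has those two vertices as one side. Such bicliques were used for two copies of a graph and for odd cliques in [5]. The obstacle in general is the parity of the pair itself. We correct it with a spare vector that is carried through the induction.

**Proposition 8.** *Every graph on $2k-1$ vertices has a representation $m$ in $\Omega_k$ for which some $h\in H_k$ with $q(h)=1$ is orthogonal to every $m(u)$.*

*Proof.* For $k=1$, map the vertex to $0$ and take $h=(1,1)$. Now let $G$ have $2k+1$ vertices. Since $r(G)$ is even, there is a nonzero $z\in\ker A$.

Suppose first that $z=e_w$, so that $w$ is isolated. Choose another vertex $v$, and take $m,h$ for $G-v-w$ by induction. For $u\ne v,w$ put $m'(u)=(m(u);0,A_{uv})$, and put
$$m'(v)=(0;1,0),\qquad m'(w)=0,\qquad h'=(h;0,0).$$
These have the required properties.

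Otherwise write $z=e_v+e_w+z'$, where $v\ne w$ and $z'$ is supported on $V'=V\setminus\{v,w\}$. Take $m,h$ for $G[V']$, extend $m$ linearly, and put
$$d=m(z')+Q_G(z)h.$$
Since $z\in\ker A$, we have
$$\langle d,m(u)\rangle=(Az')_u=A_{uv}+A_{uw}\qquad(u\in V')$$
and
$$q(d)=Q_G(z')+Q_G(z)=Q_G(e_v+e_w)=A_{vw}.$$
Also $\langle d,h\rangle=0$.

Write $d=d_1+d_2$, where $d_1$ has only $x$-coordinates and $d_2$ has only $y$-coordinates. Then $d_1,d_2\in\Omega_k$ and $\langle d_1,d_2\rangle=q(d)=A_{vw}$. For $u\in V'$ let
$$\eta_u=A_{uv}+\langle d_1,m(u)\rangle=A_{uw}+\langle d_2,m(u)\rangle.$$
It follows that
$$m'(u)=(m(u);0,\eta_u),\qquad m'(v)=(d_1;1,0),\qquad m'(w)=(d_2;1,0)$$
is a representation of $G$ in $\Omega_{k+1}$. Since $\langle h,d_1\rangle=\langle h,d_2\rangle$, the vector $h'=(h;0,\langle h,d_1\rangle)$ is orthogonal to its image, and $q(h')=1$. ∎

This gives the bound in Theorem 1 for odd $n$. For even $n$, add an isolated vertex.

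For sharpness, note that $\sum_z(-1)^{Q_G(z)}$ is multiplicative over components. It equals $2$, $0$ and $-4$ for $K_2$, $K_3$ and $K_4$, respectively. So the disjoint union of a matching with one $K_3$ or one $K_4$ has $\delta=1$ and rank $2\lfloor n/2\rfloor$. Lemma 6 completes the proof of Theorem 1. ∎

## 4. Eliminating three vertices with one biclique

Let $(a_v)_{v\in V}$ be a family of singular vectors in a hyperbolic space $W$ of dimension $2k$. Call the family *separable* if some isometry $W\to H_k$ sends every $a_v$ into $\Omega_k$.

The *Gram graph* of the family has adjacency matrix $(\langle a_u,a_v\rangle)$. If the family is separable, then its Gram graph has an odd cover by $k$ bicliques.

For $p\in W$, put $\operatorname{supp}p=\{v:\langle p,a_v\rangle=1\}$.

**Lemma 9.** *Let $p_1,\dots,p_j$ be a basis of a totally singular subspace $C\subseteq W$. Put $F_0=\emptyset$ and $F_i=F_{i-1}\cup\operatorname{supp}p_i$, and suppose that $|F_i\setminus F_{i-1}|\le3$ for all $i$. If the images of the vectors $a_v$, $v\notin F_j$, form a separable family in $C^\perp/C$, then $(a_v)_{v\in V}$ is separable.*

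*Proof.* By passing to the quotients one at a time, it suffices to treat $j=1$. By Witt's theorem we may assume that $W=H_k$ and $p_1=(0;0,1)$. Write $a_v=(c_v;\xi_v,\eta_v)$. Then $\xi_v=1$ exactly when $v\in F_1$. After an isometry of $H_{k-1}$, we have $c_v\in\Omega_{k-1}$ for all $v\notin F_1$.

There is an $s\in H_{k-1}$ such that $c_v+s\in\Omega_{k-1}$ for all $v\in F_1$. Indeed, each coordinate pair of $s$ has four possible values, and each of the at most three vertices excludes one. Define
$$E(c;\xi,\eta)=\bigl(c+\xi s;\ \xi,\ \eta+\langle c,s\rangle+\xi q(s)\bigr).$$
Expanding $q$ shows that $E$ is an isometry (an Eichler transformation).

The $H_{k-1}$-component of every $E(a_v)$ lies in $\Omega_{k-1}$. Since $E(a_v)$ is singular, the product of its last two coordinates also vanishes. Hence $E(a_v)\in\Omega_k$. ∎

**Lemma 10.** *Every linearly independent family of at most $2k-1$ singular vectors in $H_k$ is separable.*

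*Proof.* We use induction on $k$. All singular vectors of $H_1$ lie in $\Omega_1$, so let $k\ge2$. Let $U$ be the span of the family. Then $U^\perp\ne0$.

*Case 1: some $h\in U^\perp$ has $q(h)=1$.* By Witt's theorem we may take $h=(0;1,1)$. The space $h^\perp=H_{k-1}\oplus\operatorname{span}(h)$ is spanned by singular vectors, so we may extend the family to a basis of $h^\perp$ consisting of singular vectors.

By Theorem 1, the Gram graph of this basis has a representation $m$ in $\Omega_k$. The linear map $a_v\mapsto m(v)$ preserves $q$. A vector in its kernel is singular and orthogonal to $h^\perp$, and so is zero. By Witt's theorem the map extends to an isometry.

*Case 2: $U^\perp$ is totally singular.* Then $U^\perp\subseteq U$. Choose a nonzero $\kappa=\sum_{v\in Z}a_v$ in $U^\perp$. There is a set $F\subseteq V$ with
$$|F|\le3,\qquad|F\cap Z|\text{ odd},\qquad|V\setminus F|\le2k-3.$$
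If $|V|\le2k-2$, take one element of $Z$. If $|V|=2k-1$ and $Z\ne V$, take one element of $Z$ and one outside it. In the remaining case take any three elements.

By independence, some vector $p$ has support $F$. Then $\langle p,\kappa\rangle=1$, so $q(p+\kappa)=q(p)+1$. Replacing $p$ by $p+\kappa$ if necessary, we may assume that $p$ is singular. Also $p\notin U$, because $\langle p,\kappa\rangle=1$.

Thus the vectors $a_v$, $v\notin F$, remain independent in $p^\perp/\operatorname{span}(p)$. They are separable by induction, and Lemma 9 applies. ∎

## 5. Graphs of full rank: proof of Theorem 2

If $\delta(G)=1$, the result follows from Theorem 1 and Lemma 6. If $\delta(G)=0$, then $W=(\mathbb F_2^V,Q_G)$ is hyperbolic. In this case $b_2(G)=n/2$ if and only if the basis $(e_v)$ is separable.

Let $G$ be a counterexample of minimum order. Thus $W$ is hyperbolic, $(e_v)$ is not separable, and $G\not\cong K_{10}$.

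Let $v^*=A^{-1}e_v$ be the dual basis. Let $\Gamma$ be the graph with adjacency matrix
$$\Gamma_{uv}=\langle u^*,v^*\rangle=(A^{-1})_{uv},$$
and label its vertices by $\beta(v)=Q_G(v^*)$. Since $\Gamma$ has full rank, it has no isolated vertex and no two vertices with the same neighbourhood.

For $S\subseteq V$, put $S^*=\sum_{v\in S}v^*$. If $e_\Gamma(S)$ denotes the number of edges of $\Gamma[S]$, then
$$\operatorname{supp}S^*=S,\qquad Q_G(S^*)=\sum_{v\in S}\beta(v)+e_\Gamma(S)\pmod2.\tag{1}$$
We will also use that the adjacency matrix of an even clique is its own inverse over $\mathbb F_2$.

**Two reductions.** Let $j\in\{1,2\}$, and let $S_1,\dots,S_j$ be disjoint nonempty sets of size at most $3$. Suppose that the vectors $S_i^*$ are singular and mutually orthogonal. Let $C$ be their span, and let $F=\bigcup S_i$. Put
$$L=\operatorname{span}\{v^*:v\in F\},\qquad U=\operatorname{span}\{e_v:v\notin F\}=L^\perp.$$

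**(R1)** *If $|F|=2j+1$, then some nonzero vector of $C$ is orthogonal to $L$.*

Otherwise $C\cap U=0$. The $n-2j-1$ vectors $e_v$, $v\notin F$, are then independent in the $(n-2j)$-dimensional space $C^\perp/C$. Lemmas 10 and 9 make $(e_v)$ separable, a contradiction.

**(R2)** *If $|F|=2j$ and $\Gamma[F]$ has full rank, then $G-F\cong K_{10}$.*

Here $L\cap U=0$, so $U\to C^\perp/C$ is an isometry by a dimension count. Thus $G-F$ has full rank and $\delta(G-F)=0$. By Lemma 9 its basis is not separable. Minimality gives $G-F\cong K_{10}$.

**Step 1. If a triple $S$ spans one or two edges of $\Gamma$, then $Q_G(S^*)=1$.**

The graph $\Gamma[S]$ has a vertex $v$ of degree one, and $\langle S^*,v^*\rangle=1$. If $S^*$ were singular, this would contradict (R1).

**Step 2. Adjacent vertices of $\Gamma$ have the same label.**

Suppose that $uw$ is an edge with $\beta(u)=0$ and $\beta(w)=1$. Then $u^*+w^*$ is singular, so $G-u-w\cong K_{10}$ by (R2). For $t\notin\{u,w\}$, put
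$$t'=t^*+\Gamma_{tw}u^*+\Gamma_{tu}w^*.$$
These vectors are orthogonal to $u^*$ and $w^*$, and they form the dual basis for this $K_{10}$. Hence $Q_G(t')=\binom92\bmod2=0$, and $\langle s',t'\rangle=1$ for $s\ne t$. Substituting $t^*=t'+\Gamma_{tw}u^*+\Gamma_{tu}w^*$ gives
$$\beta(t)=\Gamma_{tu}(1+\Gamma_{tw}),\qquad\Gamma_{st}=1+\Gamma_{sw}\Gamma_{tu}+\Gamma_{su}\Gamma_{tw}\tag{2}$$
for distinct $s,t\notin\{u,w\}$.

If $\Gamma_{tw}=0$, then the triple $\{u,w,t\}$ has $1+\Gamma_{tu}$ edges and label sum $1+\Gamma_{tu}$. This contradicts Step 1. So $w$ is adjacent to every other vertex.

Now (2) gives $\beta(t)=0$ and $\Gamma_{st}=1+\Gamma_{su}+\Gamma_{tu}$. Therefore $\Gamma-w$ is a disjoint union of two cliques, one consisting of $u$ and its neighbours and the other of the remaining vertices. The second clique is nonempty, since otherwise $\Gamma=G=K_{12}$ and $\beta$ would be constant.

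The two cliques have $11$ vertices in total. Choose $t_1,t_2,t_3$ in the larger one and $s$ in the other. Put
$$S_1=\{s,t_1\},\qquad S_2=\{t_2,t_3,w\}.$$
Both $S_i^*$ are singular by (1). They are orthogonal because exactly four edges join $S_1$ to $S_2$. However,
$$\langle S_1^*,t_2^*\rangle=\langle S_2^*,s^*\rangle=\langle S_1^*+S_2^*,s^*\rangle=1,$$
which contradicts (R1).

**Step 3. $G$ is a disjoint union of even cliques.**

Suppose that both labels occur. By Step 2, an edge with labels $0,0$ and a vertex with label $1$ form a triple with exactly one edge. This triple contradicts Step 1. So $\beta$ is constant.

If $\beta\equiv1$, then no triple spans exactly one edge. Nonadjacent vertices would then have equal neighbourhoods, so $\Gamma$ is complete. If $\beta\equiv0$, then no triple spans exactly two edges, so $\Gamma$ is a disjoint union of cliques.

In either case the cliques have even order, because $\Gamma$ has full rank. Hence $G=\Gamma$.

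**Step 4. The final contradiction.**

If $G=K_n$, then $|\det A|=n-1$, so Lemma 7 gives $n\equiv0,2\pmod8$. Since $n\ne10$, Theorem HYC shows that $G$ is not a counterexample.

So $G$ has at least two components, and $\beta\equiv0$ by the proof of Step 3. A vertex in a component of order $\ell$ has label $\binom{\ell-1}2\bmod2$. Hence every component has order $2\pmod4$.

Choose $u_1,u_2$ in a largest component and $v_1,v_2$ in another component. The sets $S_i=\{u_i,v_i\}$ satisfy the hypotheses of (R2), so $G-F\cong K_{10}$. But either $G-F$ is a (possibly empty) matching, or it has a component whose order is a positive multiple of $4$. This contradiction proves Theorem 2. ∎

**Remark.** The fact that $K_{10}$ is an exception was found by computer in [4]. Here is a short proof.

Suppose that five bicliques $(X_i,Y_i)$ suffice, with incidence matrix $M$. Then $MJM^T=A$, where $J$ is the matrix of the polar form of $H_5$. Since $A^{-1}=A$, we get $M^TAM=J$. So for two sides $P,P'$, the number $|P||P'|+|P\cap P'|$ is odd exactly when they are opposite sides of one biclique. Hence every side has odd size, and sides of different bicliques have odd intersection.

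The set $V\setminus X_1$ therefore meets every $X_i$ evenly, so it induces an even number of edges. This gives $|X_1|\equiv1\pmod4$. As $X_1$ meets both $X_2$ and $Y_2$, we have $|X_1|\ge5$. The same holds for every side, so $X_2\cup Y_2=V$. Then $|X_1|$ is a sum of two odd numbers, a contradiction.

## 6. Almost all graphs: proof of Theorem 3

Let $c=n-r(G)$. For $z\ne0$ we have $\Pr(Az=0)=2^{1-n}$. Thus $\mathbb E\,2^c<3$, and $\Pr(c>c_0)\le3\cdot2^{-c_0}$. It therefore suffices to show, for each fixed $c_0$, that
$$\Pr\bigl(c\le c_0\text{ and }b_2(G)>\mu(G)\bigr)\to0.$$

**A random generalized inverse.** Let $J_r$ be the $n\times n$ adjacency matrix of a perfect matching on the first $r=r(G)$ indices. Choose $P$ uniformly among the invertible matrices with $A=P^TJ_rP$, and put
$$B=P^{-1}J_r(P^{-1})^T.$$
The alternating matrices of rank $r$ form a single congruence class. So, conditional on $r$, the matrix $P$ is uniform in $GL_n(\mathbb F_2)$, and $B$ is a uniform alternating matrix of rank $r$. Consequently the graph $\Gamma$ with adjacency matrix $B$ is also distributed as $G(n,1/2)$. We have $ABA=A$ and $BAB=B$.

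The last $c$ columns of $P^{-1}$ form a basis of $\ker A$. Let the *type* $\tau_v\in\mathbb F_2^c$ be row $v$ of these columns. Outside an event of probability $o(1)$, the following hold whenever $c\le c_0$.

1. Every type occurs at least $n/2^{c_0+1}$ times.
2. For any $\ell\le3(c_0+1)$ sets of at least $n/2^{c_0+2}$ vertices each, and any graph on $\{1,\dots,\ell\}$, there are distinct representatives of the sets that induce that labelled graph in $\Gamma$.

Property 1 holds because, given $r$, these columns are independent uniform vectors conditioned on linear independence, an event of probability $1-o(1)$.

Property 2 is standard. By Chernoff's inequality and a union bound, for each fixed $\eta>0$, with high probability all pairs of disjoint sets of size at least $\eta n$ have density in $(1/3,2/3)$. Then, for any set $Y$ of size at least $\eta n$, all but $2\eta n$ vertices outside $Y$ are adjacent to between one third and two thirds of $Y$. Pass to disjoint linear-sized subsets of the given sets and choose the representatives greedily, with $\eta$ small in terms of $c_0$.

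**Choosing triples.** Put $\beta(v)=Q_G(Be_v)$. Within each type, keep at least half of the vertices so that $\beta$ is constant on those kept. Let $\varepsilon_1,\dots,\varepsilon_c$ be the unit vectors of $\mathbb F_2^c$, and let $\varepsilon_{c+1}=0$.

By Property 2, there are disjoint triples $S_i=\{u_i,v_i,w_i\}$ of kept vertices, for $1\le i\le c+1$, such that:

* $u_i$ and $v_i$ have type $\varepsilon_i$, and $w_i$ has type $0$;
* the edges of $\Gamma$ on $F=\bigcup S_i$ are exactly the pairs $v_iw_i$, together with the pairs $u_iv_i$ for which $\beta(w_i)=0$.

Take the linear map $m:\mathbb F_2^V\to H_{\mu(G)}$ of Lemma 6. The singular vectors $a_v=m(e_v)$ have Gram graph $G$. Put $p_i=m(B\mathbf 1_{S_i})$.

The types in $S_i$ sum to zero, so $\mathbf 1_{S_i}$ lies in the column space of $A$. Hence $AB\mathbf 1_{S_i}=\mathbf 1_{S_i}$, which says that $\operatorname{supp}p_i=S_i$. Since $BAB=B$,
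$$q(p_i)=\sum_{v\in S_i}\beta(v)+e_\Gamma(S_i)=0,\qquad\langle p_i,p_j\rangle=\mathbf 1_{S_i}^TB\mathbf 1_{S_j}=0.$$
Their supports are disjoint and nonempty, so the $p_i$ form a basis of a totally singular space $C$.

**Independence in the quotient.** We claim that the $a_v$, $v\notin F$, are independent modulo $C$. Suppose that $z$ vanishes on $F$ and $m(z)=\sum_{i\in I}p_i$. With $S=\bigcup_{i\in I}S_i$, we have
$$\kappa:=z+B\mathbf 1_S\in\ker m\subseteq\ker A.$$
So there is a $\lambda\in\mathbb F_2^c$ with $\kappa_v=\lambda\cdot\tau_v$ for all $v$.

The only neighbour of $w_i$ in $\Gamma[F]$ is $v_i$, so $\kappa_{w_i}=1$ exactly when $i\in I$. As $\tau_{w_i}=0$, we get $I=\emptyset$ and $z=\kappa$. The coordinates $u_1,\dots,u_c$ now give $\lambda=0$. Thus $z=0$, proving the claim.

The number of these vectors is
$$n-3(c+1)=r(G)-2(c+1)-1\le\dim(C^\perp/C)-1.$$
By Lemmas 10 and 9, the family $(a_v)$ is separable. Hence $b_2(G)\le\mu(G)$, and Lemma 6 gives equality. ∎

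## 7. Graphs of given rank: proof of Theorem 4

The graph $T_k$ has rank $2k$. If $r(G)=2k$, then $\mathbb F_2^V/\ker A$ is a symplectic space of dimension $2k$. This gives a map $V\to V(T_k)$ that preserves adjacency and nonadjacency. Odd covers pull back along this map, so $b_2(G)\le b_2(T_k)$.

### Lower bound

Take an odd cover of $T_k$ by $b$ bicliques, and process them in turn. Each biclique divides the current vertex set into three classes: its two sides and the rest. Discard a smallest class.

We end with a set $D$ of size at least $(2/3)^b4^k$. On $D$, each biclique is either edgeless or a spanning complete bipartite graph. Hence every triple in $D$ spans an even number of edges of $T_k$. Fix $w\in D$. For all $u,v\in D$,
$$\langle u+w,v+w\rangle=\langle u,v\rangle+\langle u,w\rangle+\langle w,v\rangle=0.$$
So $D+w$ spans a subspace contained in its own orthogonal complement, and $|D|\le2^k$. It follows that $(3/2)^b\ge2^k$, that is, $b\ge k/\gamma$.

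### Upper bound

For $k\le3$, use $b_2(T_k)\le2k$. For $k\ge4$, put
$$b=\lfloor(k-1)/\gamma\rfloor,\qquad t=b-k\ge1,\qquad\lambda=(3/2)^b2^{-k}\in(1/3,1/2].$$

**Covering a fifth of the vertices.** Choose $R$ uniformly among the $t$-dimensional subspaces of $H_b$ on which the polar form vanishes. Then $R^\perp/R$ is a symplectic space of dimension $2k$, which we identify with $V(T_k)$. Let $D$ be the set of its cosets that meet $\Omega_b$. Choosing representatives in $\Omega_b$ shows that $b_2(T_k[D])\le b$.

Let $N=|\Omega_b\cap R^\perp|$. Let $N_2$ count the unordered pairs of distinct vectors in this set whose sum lies in $R$. Then $|D|\ge N-N_2$.

The symplectic group is transitive on nonzero vectors. So each nonzero vector lies in $R^\perp$ with probability $(2^{2b-t}-1)/(4^b-1)\ge2^{-t}-4^{-b}$. Counting the zero vector as well, and using $t\ge1$ and $b\ge5$, we get
$$\mathbb EN\ge1+(3^b-1)(2^{-t}-4^{-b})\ge3^b2^{-t}=\lambda4^k.$$

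For distinct $u,v$, the vector $d=u+v$ lies in $R$ with probability at most $2^{t-2b}$. Conditional on this, $R/\operatorname{span}(d)$ is a uniform isotropic subspace of dimension $t-1$ in $d^\perp/\operatorname{span}(d)$. If $u,v\ne0$, then $u\notin\operatorname{span}(d)$, so the conditional probability that $u\in R^\perp$ is at most $2^{1-t}$. Treating the pairs that contain $0$ separately, we get
$$\mathbb EN_2\le\tfrac12\,9^b\,2^{1-2b}+3^b2^{t-2b}=\lambda^24^k+\lambda.$$
Some choice of $R$ therefore gives
$$|D|\ge(\lambda-\lambda^2)4^k-\lambda\ge\tfrac29\,4^k-\tfrac12\ge\tfrac15\,4^k.$$

**Covering the rest.** We use the translation argument familiar from covering codes [6]. For any $D\subseteq\mathbb F_2^{2k}$ and any vector $s$, the set $D'=D\cup(D+s)$ satisfies
$$b_2(T_k[D'])\le b_2(T_k[D])+2.\tag{3}$$
To see this, let $f$ be the indicator of $D'\setminus D$. Put $g(u)=\langle s,u\rangle$ and $\pi(u)=u+f(u)s\in D$. Then
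$$\langle u,v\rangle=\langle\pi(u),\pi(v)\rangle+f(u)g(v)+g(u)f(v).$$
The first term is handled by pulling back a cover of $T_k[D]$. The remaining terms define a complete tripartite graph, whose parts correspond to the three nonzero values of $(f,g)$. That graph is an edge-disjoint union of two bicliques. This proves (3).

If $D$ misses a proportion $\rho$ of the space, then for uniform $s$ the set $D'$ misses a proportion $\rho^2$ on average. So after $\lceil\log_2k\rceil+3$ suitable steps, the missing proportion is at most $(4/5)^{8k}<4^{-k}$. No vertex is then missing, and
$$b_2(T_k)\le b+2\lceil\log_2k\rceil+6\le k/\gamma+2\log_2k+7.\qquad∎$$

## 8. Hardness: proof of Theorem 5

The problem is clearly in NP. We reduce from 3-colourability.

Let $\Lambda$ be a graph on $\{1,\dots,t\}$. Use coordinates $x_0,y_0,\dots,x_t,y_t$ on $H_{t+1}$, and write $[z]$ for the unit vector of the coordinate $z$. Let $\Pi$ consist of:

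* (a) all unit vectors;
* (b) the vectors $[y_j]+[z]$, for $j\ge1$ and coordinates $z\notin\{x_j,y_j\}$;
* (c) the vectors $[x_0]+[y_0]+[x_i]+[y_i]+[x_j]$, for edges $ij$ of $\Lambda$ with $i<j$.

These vectors are singular and span $H_{t+1}$. Their Gram graph $G$ has $O(t^2)$ vertices and rank $2t+2$.

If $G$ has a representation in $\Omega_{t+1}$, then its linear extension and the natural map $\mathbb F_2^\Pi\to H_{t+1}$ are both onto with kernel $\ker A$. Both pull $q$ back to $Q_G$, so they differ by an isometry. Thus $b_2(G)=t+1$ if and only if $\Pi$ is separable. Equivalently, there is a basis of linear forms $f_0,g_0,\dots,f_t,g_t$ such that
$$q=\sum_{i=0}^tf_ig_i,\qquad\text{and each }f_ig_i\text{ vanishes on }\Pi.\tag{4}$$
We show that such forms exist if and only if $\Lambda$ is 3-colourable.

**Suppose that (4) holds.** By (a), the two factors of a product have no variable in common. Each $y_j$ with $j\ge1$ occurs in some factor. By (b), the other factor of that product must be $x_j$. Different $j$ give different products, so after relabelling we have $f_j=x_j$ for $1\le j\le t$.

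Setting $x_1=\dots=x_t=0$ in (4) gives $f_0g_0=x_0y_0$ on that subspace. Hence, up to exchanging the factors,
$$f_0=x_0+\sum_{i\ge1}\alpha_ix_i,\qquad g_0=y_0+\sum_{i\ge1}\beta_ix_i.\tag{5}$$
By (a), each pair $(\alpha_i,\beta_i)$ is one of $(0,0),(0,1),(1,0)$. By (c), every edge $ij$ satisfies
$$(1+\alpha_i+\alpha_j)(1+\beta_i+\beta_j)=0.$$
This says that $(\alpha_i,\beta_i)\ne(\alpha_j,\beta_j)$, so these pairs form a proper 3-colouring.

**Conversely, take a proper colouring** by these three pairs, and define $f_0,g_0$ by (5). For $1\le i<j\le t$, put
$$s_{ij}=1+\alpha_i+\beta_i,\qquad s_{ji}=s_{ij}+\alpha_i\beta_j+\alpha_j\beta_i.$$
For $i\ge1$, put
$$f_i=x_i,\qquad g_i=y_i+\beta_ix_0+\alpha_iy_0+\sum_{j\ge1,\ j\ne i}s_{ij}x_j.$$
These forms are a basis, and expanding gives $\sum f_ig_i=q$. Each product vanishes on the vectors in (a) and (b), by inspection.

Consider the vector in (c) for an edge $ij$ with $i<j$. There $f_0g_0=0$, because the colouring is proper. Also $g_i=1+\beta_i+\alpha_i+s_{ij}=0$, and $f_\ell=0$ for $\ell\notin\{0,i,j\}$. Since $q$ vanishes at this vector, the remaining product $f_jg_j$ vanishes too. So (4) holds. ∎
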